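# Readout-limited sensing of noise correlators at any coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell states of two nitrogen vacancy (NV) centers measure magnetic field correlations with a signal-to-noise ratio (SNR) that falls as $1/\sigma_R$ rather than $1/\sigma_R^2$, where $\sigma_R$ is the readout noise. This gain vanishes exponentially once the entangling gates outlast the coherence time. Here we show that a product state and one incomplete gate before readout keep the linear scaling, with a loss that is only linear in the coupling. At $\sigma_R=30$, a gain survives at couplings up to nine times weaker than Bell states require, including couplings too weak to create any entanglement. The protocol extends to $k$-point correlators, where it replaces $1/\sigma_R^k$ by $1/\sigma_R$. We also prove matching limits for all single-qubit control sequences of any duration, assuming Ising coupling and white dephasing. Up to constants depending only on $k$, the optimal squared SNR is proportional to $\det(L+\sigma_R^{-2}\mathbb 1)$, where $L$ is a weighted Laplacian of the coupling graph. For a pair, an explicit bound places the protocol within a small numerical factor of the optimum.

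---

Correlations between the magnetic fields at nearby points reveal dynamics that a single sensor cannot see. Covariance magnetometry measures them by multiplying the photon records of two NV centers [1]. Both records are noisy, so the SNR falls as $1/\sigma_R^2$, with $\sigma_R\approx30$ for conventional readout. Recent covariance measurements with ensembles pay the same penalty [2].

Rovny, Kolkowitz and de Leon removed one power of $\sigma_R$ by sensing with Bell states of a dipolar-coupled pair [3]. Their protocol uses two complete gates, each of duration $t_e=\pi/J_{zz}$. Because $J_{zz}$ falls as the cube of the separation, gate decoherence confines the method to closely spaced pairs. Proposals for non-Gaussian noise sensing face the same restriction [4].

Interactions can also be applied after sensing. Gao et al. amplified correlated noise in this way, using collective dynamics of about $10^4$ NV centers [5]. Existing theory optimizes ideal operations before a noisy measurement [6,7], or compares freely available entangled probes with separable ones [8–10]. To our knowledge, the best sensitivity to a correlator among specified sensors has not been determined when readout is noisy and the couplings compete with dephasing.

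Here we determine it, up to constants, for every coupling strength and every correlator order. We first give a pair protocol whose loss is linear in $J_{zz}T_2$. We then extend it to clusters. Finally, we prove that no pulse sequence scales better. All results are analytical, and the proofs are in the Supplementary Information (SI).

## Detecting correlations with weakly coupled NV pairs

Let $\phi_a,\phi_b$ be the total phases acquired during sensing, and let $r=\langle\sin\phi_a\sin\phi_b\rangle$. This is the quantity $r_{\rm ideal}$ of Ref. [3]. Write $\omega=J_{zz}/2$, $\gamma=1/T_2$ and $\xi=\gamma/|\omega|$. For $N$ shots and exponential dephasing, the non-interacting and Bell-state results of Refs. [1,3] are

$$
\mathrm{SNR}_0=\frac{\sqrt N\,r}{\sigma_R^2},\qquad
\mathrm{SNR}_{\rm Bell}=\sqrt{\frac{2N}{1+\sigma_R^2}}\;e^{-\pi\xi}\,r. \tag{1}
$$

An ordinary covariance sequence on a product state already stores $r$ in the parity $\langle Z_aZ_b\rangle$. The second power of $\sigma_R$ comes only from reading that parity through two detectors. We therefore move part of it onto one spin before readout.

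To do this, we rotate NVa into the transverse plane, apply an echo of length $\tau$ to both centers, and rotate NVa back about the orthogonal axis. This is a reversed INEPT step [11]. It converts $Z_aZ_b$ into $Z_a$ with efficiency $\sin(|\omega|\tau)e^{-\gamma\tau}$, whose maximum is

$$
\eta=\frac{e^{-\xi\,\mathrm{arccot}\,\xi}}{\sqrt{1+\xi^2}}\ \ge\ \frac{1}{e\sqrt{1+\xi^2}}. \tag{2}
$$

The optimal $\tau$ is shorter than both $T_2$ and $t_e$. After phase cycling, the correlation appears in the mean of the total photon count, so the centers need not be optically resolved (SI II):

$$
\mathrm{SNR}_{\rm transfer}=\frac{\sqrt N\,\eta\,r}{\sqrt2\,\sigma_R}. \tag{3}
$$

The shaped ROPE pulses of Khaneja et al. [12] raise the efficiency further, approaching

$$
\eta_*=\sqrt{1+\xi^2}-\xi \tag{4}
$$

for long pulses. Both $\eta$ and $\eta_*$ are proportional to $J_{zz}T_2$ at weak coupling. The coupling needed for a gain thus falls from $J_{zz}T_2\sim1/\ln\sigma_R$ to $J_{zz}T_2\sim1/\sigma_R$.

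At strong coupling, Bell states are a factor of two better than Eq. (3). There we can instead shorten both Bell gates, which replaces $e^{-\pi\xi}$ in Eq. (1) by the strictly larger $\eta^2$ (SI II D). One of the two protocols therefore exceeds Eq. (1) at every $\xi>0$.

| $\xi$ | Separation (nm) | Bell states [3] | Shortened Bell gates | Echo transfer | ROPE transfer |
|---|---|---|---|---|---|
| 0.2 | 15 | 22.6 | 23.5 | 15.8 | 17.4 |
| 0.5 | 20 | 8.8 | 11.2 | 10.9 | 13.1 |
| 1 | 26 | 1.8 | 4.4 | 6.8 | 8.8 |
| 2 | 32 | 0.079 | 1.3 | 3.8 | 5.0 |
| 5 | 44 | $6\times10^{-6}$ | 0.23 | 1.6 | 2.1 |

*Table I. The gain $\mathrm{SNR}/\mathrm{SNR}_0$ at $\sigma_R=30$, from Eqs. (1)–(4). Separations assume $T_2=100\,\mu$s and scale the value $J_{zz}=2\pi\cdot250$ kHz at 6 nm [3] by the inverse cube of distance.*

The gain falls to one at $\xi=1.2$ for Bell states, at $\xi=7.8$ for echo transfer and at $\xi=10.6$ for ROPE transfer. With the parameters of Table I, the range grows from 27 nm to 56 nm.

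These comparisons are per shot. An echo-transfer shot is shorter than a Bell-state shot. For a sensing time of $T_2/2$, it is at most three times longer than a non-interacting shot.

For independent dephasing with $\xi\ge1$, no control sequence can entangle the pair at any time (SI IV). The gain at $\xi=1$ is nevertheless 6.8 with a simple echo. Linear scaling in $\sigma_R$ therefore does not require entanglement.

## Detecting higher-order correlations with NV clusters

For $k$ centers, the correlator $r=\langle\prod_i\sin\phi_i\rangle$ is stored in the parity $Z_1\cdots Z_k$. Ising couplings during sensing leave it exactly unchanged. Reading each center separately gives $\mathrm{SNR}=\sqrt N\,r/\sigma_R^k$.

Instead, we choose a spanning tree of the cluster and transfer the parity from the leaves to the root, using one echo per edge. This gives

$$
\mathrm{SNR}=\sqrt{\frac Nk}\;\frac{r}{\sigma_R}\prod_{e\in{\rm tree}}\eta_e . \tag{5}
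$$

The gain is of order $\sigma_R^{k-1}$. For three centers joined by two edges with $\xi=1$, it is 54 at $\sigma_R=30$.

If an edge is very weak, it is better to cut it and read out both pieces. The general protocol therefore uses a rooted spanning forest. Each edge costs a factor $\eta_e$, and each root costs a factor $1/\sigma_R$.

## Limits on the sensitivity of any pulse sequence

Continuous drives, partially entangled probes or very long sequences might be expected to do better. We now allow any product initial state and any single-qubit control, followed by one destructive readout (SI I). This class contains the protocols above and the Bell-state protocol.

Let $L$ be the graph Laplacian with edge weights

$$
w_{ij}=\frac{\omega_{ij}^2}{\omega_{ij}^2+\gamma^2},
$$

so that $L_{ij}=-w_{ij}$ for $i\ne j$ and $L_{ii}=\sum_{j\ne i}w_{ij}$. We assume that the mean photon numbers of the two spin states satisfy $\alpha_0>\alpha_1\ge\alpha_0/2$, and that $\sigma_R\ge3$.

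To isolate a $k$-point correlation, consider two ensembles of signal fields with $|B_i(t)|\le b$ whose statistics agree on every proper subset of the sensors. Let $\mathrm{SNR}_{\rm opt}$ be the supremum of the SNR for distinguishing them, over all protocols and all such pairs of ensembles.

**Theorem 1.** *For every $k\ge2$ and all couplings,*

$$
\frac{\mathrm{SNR}_{\rm opt}^2}{N}=C\left(\frac{b^2}{b^2+\gamma^2}\right)^{k}\det\!\left(L+\sigma_R^{-2}\mathbb 1\right), \tag{6}
$$

*where $[2e^6(k+1)]^{-k}\le C\le4(8k^5)^k$. The upper bound holds even if every center is optically resolved. The lower bound is reached by the forest protocol using only the total photon count.*

Without coupling the determinant equals $\sigma_R^{-2k}$, so the penalty of non-interacting sensors cannot be avoided. For a pair it equals

$$
\sigma_R^{-2}\left(2w+\sigma_R^{-2}\right).
$$

This expression contains the quadratic law of Ref. [1], the linear law of Ref. [3], and the crossover at $J_{zz}T_2\sim1/\sigma_R$. It also shows that no protocol in the class is better than linear in $\sigma_R$.

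The constants in Theorem 1 are crude, so it should be read as a scaling law. For pairs we have a much tighter bound. Let the white noise dephasing the two centers have cross-correlation rate $c$, so that $r=e^{-2\gamma t}\sinh 2ct$ after a sensing time $t$. Define

$$
\epsilon^2=\tfrac14\left[e^{(\alpha_0-\alpha_1)^2/\alpha_1}-1\right],
$$

which satisfies $1\le\epsilon\sigma_R\le\sqrt3$.

**Theorem 2.** *For any protocol of duration $T$, the Fisher information per shot about $c$, at $c=0$, obeys*

$$
\sqrt{\mathcal I}\le\epsilon\,(1+\sqrt2\,\epsilon)\,\max(\eta_*,\epsilon)\,\frac{\sqrt{1+2\eta_*^2}}{2\gamma}\,\sqrt{\min(1,4\gamma T)}. \tag{7}
$$

*ROPE transfer, using only the total count, gives $\sup\sqrt{\mathcal I}\ge\eta_*/(\sqrt2\,e\gamma\sigma_R)$.*

Take $\sigma_R=30$ and $\alpha_1=0.7\alpha_0$. ROPE transfer is then within a factor of 3.9 of the optimal SNR for all $\xi\le13$, and within 2.4 for $2\le\xi\le13$. At weaker coupling, Eq. (7) reduces to the non-interacting scaling.

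Equation (7) also bounds the rate $\mathcal I/T$. Echo transfer takes $T\le3/(2\gamma)$ and has $\eta\ge\eta_*/e$. Whenever $\eta_*\ge\epsilon$, it is therefore also optimal per unit evolution time up to a constant.

## Conclusions and outlook

The exponential gate loss of Bell-state covariance magnetometry can be replaced by a linear loss, and no single-qubit control removes the linear one. The same holds for correlators of any order, where the best strategy follows a spanning forest of the coupling graph.

The protocols assume ideal pulses and individual spin addressing. The limits assume Ising coupling and a white dephasing background. They do not cover mid-sequence resets or repetitive readout through nuclear memories [13]. Nor do they cover the exchange-coupled ensembles of Ref. [5]. The exact optimal constant for a pair and the sharp dependence on $k$ remain open.

---

# Supplementary Information

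## I. Methods

Each center is a qubit with Pauli operators $X_i,Y_i,Z_i$. The state evolves as

$$
\dot\rho=-i[H,\rho]+\frac\gamma2\sum_i(Z_i\rho Z_i-\rho),\qquad
H=\frac12\sum_{i<j}\omega_{ij}Z_iZ_j+\frac12\sum_iB_i(t)Z_i+H_c(t). \tag{S1}
$$

The signal $B_i$ is a classical random field in angular frequency units, drawn independently in each shot.

A protocol consists of a product initial state, a control $H_c$, a finite duration and a readout. The control is any sum of single-qubit terms and may include instantaneous pulses. It may also be chosen at random, independently of the signal.

At readout, each spin is projected onto $z_i=\pm1$ and yields an independent Poisson count with mean $\bar\alpha+\delta z_i$. Here

$$
\bar\alpha=\frac{\alpha_0+\alpha_1}{2},\qquad \delta=\frac{\alpha_0-\alpha_1}{2},\qquad \sigma_R^2=1+\frac{\bar\alpha}{\delta^2}.
$$

For a statistic $g$ of one shot and two hypotheses $0$ and $1$, we define

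$$
\mathrm{SNR}=\sqrt N\,\frac{|E_1g-E_0g|}{\sqrt{\mathrm{Var}_0\,g}}.
$$

In Eqs. (3) and (5), hypothesis 0 has $r=0$.

To check the range of $\epsilon$, put $x=4\delta^2/\alpha_1$. Our assumptions give $x\le6/(\sigma_R^2-1)\le3/4$, so $x\le e^x-1\le3x/2$. Hence

$$
\sigma_R^{-2}\le\epsilon^2\le3\sigma_R^{-2}. \tag{S2}
$$

## II. Covariance magnetometry by parity transfer

### A. Sensing and phase cycling

Prepare every spin along $+x$ and apply any sequences of $\pi$ pulses. In the toggling frame, the evolution is a product of rotations by $\phi_i$ about $z$ and of Ising unitaries. We include the dephasing noise in $\phi_i$.

The operator $Y_1\cdots Y_k$ commutes with every $Z_iZ_j$. Its expectation is therefore $r=\langle\prod_i\sin\phi_i\rangle$ for all couplings. Final $\pi/2$ pulses map it to $Z_1\cdots Z_k$.

Next apply an independent, uniformly random Pauli operator to each spin. Set $s_i=-1$ for $X$ or $Y$ and $s_i=1$ otherwise, and record $s=\prod_is_i$.

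At fixed $s$, every Pauli string with a transverse factor averages to zero. A string $\prod_{i\in A}Z_i$ is multiplied by $\prod_{i\in A}s_i$, which averages to zero unless $A$ is empty or contains every spin. The state is thus

$$
\rho_s=2^{-k}\left(1+s\,r\,Z_1\cdots Z_k\right). \tag{S3}
$$

For $k=2$ this is a version of the phase cycle of Ref. [3].

### B. The transfer gate

Consider $Z_iZ_jD$, where $D$ is a product of $Z$ operators on other spins. A $\pi/2$ pulse on spin $i$ turns it into $Y_iZ_jD$. Evolve for a time $\tau$, with $\pi$ pulses on $i$ and $j$ at $\tau/2$ and at $\tau$.

The echo cancels static fields on $i$ and $j$ and their couplings to all other spins. Terms involving neither spin commute with the operator. Only $\omega_{ij}$ and dephasing remain, giving

$$
e^{-\gamma\tau}\left(Y_iZ_j\cos\omega_{ij}\tau-X_i\sin\omega_{ij}\tau\right)D .
$$

A $\pi/2$ pulse about $\pm y$ turns the second term into a positive multiple of $Z_iD$. Applying $Z_i$ with probability $1/2$ removes the first term. The identity is unchanged throughout. With $|\omega_{ij}|\tau=\mathrm{arccot}\,\xi$, we obtain

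$$
Z_iZ_jD\mapsto\eta_{ij}Z_iD .
$$

The inequality in Eq. (2) and the bound $\tau\le1/\gamma$ both follow from $\xi\,\mathrm{arccot}\,\xi\le1$.

This calculation is exact for white dephasing with static signals. It is also exact for cross-correlated white noise, because only one spin is transverse in the operator.

For other noise, we can use the factorization assumed in Ref. [3], in which gate phases are symmetric and independent of the other steps. Then $e^{-\gamma\tau}$ becomes the echo coherence $e^{-\chi(\tau)}$. If $\chi(\tau)\le1$ for $\tau\le T_2$, the efficiency is at least $e^{-1}\sin\min(|\omega|T_2,\pi/2)$, which is still linear at weak coupling.

Now let $F$ be a spanning forest with root set $R$, and let $m=|R|$. Repeatedly apply the gate with $j$ a remaining non-root leaf and $i$ its parent. The final state is

$$
\rho_s=2^{-k}\Big(1+s\,r\,\eta_F\prod_{i\in R}Z_i\Big),\qquad\eta_F=\prod_{e\in F}\eta_e. \tag{S4}
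$$

For a pair we can also use the following result of Ref. [12]. Suppose the in-phase and antiphase coherences of one spin interconvert at rate $|\omega|$ and both decay at rate $\gamma$. Then shaped pulses on that spin transfer $Z_aZ_b$ to $Z_a$ with efficiency arbitrarily close to $\eta_*$. Any residual terms contribute nothing to $\langle Z_a+Z_b\rangle$ and vanish on averaging over $s$.

### C. Sensitivity

Let $n$ be the total photon count. For one root, take $g=s(n-k\bar\alpha)$, whose mean is $\delta\,r\eta_F$. The state averaged over $s$ is maximally mixed, so

$$
Eg^2=k(\bar\alpha+\delta^2)=k\delta^2\sigma_R^2 .
$$

This proves Eqs. (3) and (5).

For $m$ roots, take $g=sQ_m(n)$, where the Charlier polynomials are defined by

$$
\sum_mQ_m(n)\frac{x^m}{m!}=(1+x)^ne^{-k\bar\alpha x}.
$$

Given the spins, $n$ is Poisson with mean $\mu=k\bar\alpha+d$, where $d=\delta\sum_iz_i$. One copy of the generating function averages to $e^{xd}$. A product of two copies averages to $e^{(x+y)d+xy\mu}$. Therefore

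$$
E[Q_m|z]=d^m,\qquad
E[Q_m^2|z]=\sum_j\binom mj^2j!\,\mu^jd^{2(m-j)}\le(m\mu+d^2)^m .
$$

Since $\mu\le2k\bar\alpha$ and $|d|\le k\delta$, we have $Eg^2\le(2k^2\delta^2\sigma_R^2)^m$. Equation (S4) gives $Eg=m!\,\delta^m r\eta_F$. Using $m!/k^m\ge(m/ek)^m\ge e^{-k}$, we find

$$
\mathrm{SNR}^2/N\ge(2e^2)^{-k}\,r^2\eta_F^2\,\sigma_R^{-2m}. \tag{S5}
$$

### D. Shortened Bell gates

Take $\omega>0$ and independent dephasing during the gates. Start with both spins along $+x$. Apply a joint echo of length $\tau$, a $\pi/2$ pulse about $y$ on both spins, the sensing window, the inverse pulse and a second echo. Finally, measure $X_a+X_b$.

Put $\beta=e^{-\gamma\tau}\cos\omega\tau$ and $\nu=e^{-\gamma\tau}\sin\omega\tau$. Just before sensing,

$$
4\rho=1-\beta(Z_a+Z_b)+\nu(X_aY_b+Y_aX_b)+e^{-2\gamma\tau}Z_aZ_b .
$$

The observable, propagated back to the end of sensing, is

$$
-\beta(Z_a+Z_b)-\nu(X_aY_b+Y_aX_b).
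$$

All of these terms commute with the coupling. The mean signal is therefore $2\beta^2-2\nu^2\langle\cos(\phi_a+\phi_b)\rangle$.

Enclosing the window between $\pi$ pulses on NVb reverses the sign of $\phi_b$. Half the difference between the two signals is $2\nu^2r$. Alternating the sign of the readout pulse gives

$$
E(n-2\bar\alpha)^2\le2\bar\alpha+4\delta^2=2\delta^2(1+\sigma_R^2).
$$

Hence $\mathrm{SNR}\ge\sqrt{2N/(1+\sigma_R^2)}\,\nu^2r$. At $\tau=t_e$ this is Eq. (1). The derivative of $\nu$ is negative there, so its maximum $\eta$ satisfies $\eta^2>e^{-\pi\xi}$.

## III. Limits on the sensitivity

### A. Information in the photon counts

Let $P_0,P_1$ be the joint distributions of the individual counts $y=(y_1,\dots,y_k)$. Write $\Delta$ for a difference between the two hypotheses. The Cauchy–Schwarz inequality gives

$$
\frac{\mathrm{SNR}^2}{N}\le\mathcal D\equiv\sum_y\frac{(\Delta P)^2}{P_0}.
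$$

It suffices to bound $\mathcal D$ for deterministic controls, because recorded random choices only average it.

Let $p_z(y)=\prod_ip_{z_i}(y_i)$ be the count distribution for spin configuration $z$. Since $P_0$ is a mixture of the $p_z$, convexity of $1/x$ gives

$$
\mathcal D\le\max_z\sum_y\frac{(\Delta P)^2}{p_z}.
$$

Fix $z$ and set $\ell_i=p_{-z_i}/p_{z_i}-1$. Under $p_z$, the $\ell_i$ are independent and have mean zero. For Poisson counts their variance is $e^{4\delta^2/\alpha}-1\le4\epsilon^2$, where $\alpha$ is the mean of $p_{z_i}$.

For any configuration $z'$, we have $p_{z'}/p_z=\prod_i[1+\tfrac12(1-z_iz_i')\ell_i]$. Expanding this product and using orthogonality of the monomials in $\ell_i$ gives

$$
\mathcal D\le\max_z\sum_{S\ne\emptyset}\epsilon^{2|S|}\big(\Delta\langle O_S\rangle\big)^2,\qquad O_S=\prod_{i\in S}(1-z_iZ_i). \tag{S6}
$$

The same argument bounds the Fisher information, with $\Delta$ replaced by $\partial_c$.

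The bound also limits strategies that adapt between shots. The relative entropy of each shot is at most $\mathcal D$. By the chain rule and Pinsker's inequality, making both error probabilities at most $1/4$ requires $N\ge1/(2\sup\mathcal D)$.

### B. Evolution with complex couplings

The main step is to continue Eq. (S1) to complex parameters. Replace $\omega_{ij}$ by $\zeta_{ij}$ and $B_i$ by $\lambda_iB_i$, in the region

$$
|\mathrm{Im}\,\zeta_{ij}|<\gamma/k,\qquad b\,|\mathrm{Im}\,\lambda_i|<\gamma/k. \tag{S7}
$$

Apart from the control, the generator is diagonal in the orthonormal basis $|z\rangle\langle z'|$. If $A$ is the set on which $z$ and $z'$ differ, its eigenvalue is

$$
-\sum_{i\in A}\Big[\gamma+i\lambda_iB_iz_i+i\sum_{j\notin A}\zeta_{ij}z_iz_j\Big].
$$

Each bracket contains at most $k$ complex parameters, so Eq. (S7) makes the real part of the eigenvalue nonpositive. The control preserves the Hilbert–Schmidt norm. Consequently $\|\rho(t)\|_2\le1$ for every control and every time.

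Fix $S$ with $|S|=m$, and define $f(\zeta,\lambda)=\Delta\,\mathrm{Tr}(O_S\rho)$. The Dyson series shows that $f$ is holomorphic. On the region (S7),

$$
|f|\le2\|O_S\|_2=2^{1+(k+m)/2}. \tag{S8}
$$

The two signal ensembles agree on every proper subset of sensors. Hence $f$ vanishes whenever the trace is independent of some $B_i$. This happens in two cases:

1. Some $\lambda_i$ equals zero.
2. The graph of nonzero $\zeta_{ij}$ has a connected component disjoint from $S$.

In the second case, the state factorizes across that component. The factor on the component has trace one even for complex parameters, so its fields drop out.

### C. A spanning-tree bound

The map $\zeta\mapsto\tanh(\pi\zeta/4a)$ takes the strip $|\mathrm{Im}\,\zeta|<a$ onto the unit disk. By Schwarz's lemma, a holomorphic function on the strip that is bounded by $M$ and vanishes at zero obeys

$$
|f(x)|\le M\theta(x),\qquad\theta(x)=\tanh\frac{\pi|x|}{4a},\qquad x\in\mathbb R. \tag{S9}
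$$

The following extension is in the spirit of the tree-graph inequalities of statistical mechanics [14].

**Lemma.** *Let $G$ be a finite multigraph with one variable $\zeta_e$ per edge. Let $f$ be holomorphic, with $|f|\le M$, where all $|\mathrm{Im}\,\zeta_e|<a$. Suppose that $f$ vanishes whenever the edges with $\zeta_e\ne0$ fail to connect $G$. Then, at real arguments,*

$$
|f(x)|\le M\sum_{\text{spanning trees }\mathcal T}\ \prod_{e\in\mathcal T}2\theta(x_e).
$$

*Proof.* We use induction on the number of edges. Suppose first that every edge is a loop. If $G$ has one vertex, the claim is $|f|\le M$. Otherwise $f$ vanishes identically.

In the remaining case, choose an edge $e$ that is not a loop. Write $f|_{\zeta_e=x_e}=f_0+f_1$, where $f_0=f|_{\zeta_e=0}$. The function $f_0$ satisfies the hypotheses for $G$ with $e$ deleted.

By Eq. (S9), $|f_1|\le2M\theta(x_e)$ for all allowed complex values of the other variables. If the other nonzero edges fail to connect the contracted graph $G/e$, they fail to connect $G$ even with $e$ added. Then $f_1=0$. Thus $f_1$ satisfies the hypotheses for $G/e$.

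Spanning trees of $G$ that omit $e$ are those of the deleted graph. Those that contain $e$ correspond to spanning trees of $G/e$. Adding the two inductive bounds proves the claim. ∎

### D. Proof of Theorem 1

Put $a=\gamma/k$ and $h(x)=|x|/\sqrt{x^2+\gamma^2}$, so that $w_e=h(\omega_e)^2$.

For $k\ge2$ we have $\theta(x)\le kh(x)$. If $1+x^2/\gamma^2\le16/\pi^2$, this follows from $\tanh y\le y$. Otherwise $h^2>1-\pi^2/16>1/4$, so $kh>1$.

Let $\mathcal F_S$ be the set of spanning forests in which each tree contains exactly one vertex of $S$. Each such forest has $k-m$ edges. Each non-root vertex chooses a parent, so $|\mathcal F_S|\le k^{k-m}$.

Add one vertex to the coupling graph, joined to every sensor with weight $\sigma_R^{-2}$. The matrix-tree theorem [15] for this graph states that

$$
\det(L+\sigma_R^{-2}\mathbb 1)=\sum_{S\ne\emptyset}\sigma_R^{-2|S|}\sum_{F\in\mathcal F_S}\prod_{e\in F}w_e. \tag{S10}
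$$

By Cayley's formula, the sum has $(k+1)^{k-1}$ terms.

**Upper bound.** Apply Eq. (S9) successively to each variable $b\lambda_i$, using vanishing case 1. At $\lambda_i=1$, this multiplies the bound (S8) by $\theta(b)^k$, uniformly in $\zeta$.

By case 2, the Lemma then applies to the complete graph with the vertices of $S$ merged into one. Its spanning trees are the forests in $\mathcal F_S$. Thus

$$
|\Delta\langle O_S\rangle|\le2^{1+(k+m)/2}\,[kh(b)]^k\,(2k)^{k-m}\sum_{F\in\mathcal F_S}\prod_{e\in F}\sqrt{w_e}.
$$

Square this inequality, apply Cauchy–Schwarz to the sum over forests, and use Eq. (S2):

$$
\epsilon^{2m}(\Delta\langle O_S\rangle)^2\le4(2k^2)^k\,6^m(4k^3)^{k-m}\,h(b)^{2k}\,\sigma_R^{-2m}\sum_{F\in\mathcal F_S}\prod_{e\in F}w_e .
$$

Since $6\le4k^3$, the numerical prefactor is at most $4(8k^5)^k$. Summing over $S$ with Eqs. (S6) and (S10) proves the upper bound.

**Lower bound.** Take static fields $B_i=\pm b$. Under hypothesis 0 the signs are independent and uniform. Under hypothesis 1 they are uniform subject to having product $+1$. These ensembles agree on every proper subset of sensors.

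Free precession for a time $t$ gives $r=0$ under hypothesis 0 and $r=(e^{-\gamma t}\sin bt)^k$ under hypothesis 1. By the maximization in Eq. (2), we can choose $t$ so that $r\ge[h(b)/e]^k$.

Choose the rooted forest giving the largest term of Eq. (S10). That term is at least $(k+1)^{-k}$ times the determinant. The gates refocus the static signal exactly, and Eq. (2) gives $\eta_F^2\ge e^{-2k}\prod_{e\in F}w_e$. Substituting into Eq. (S5) gives $C\ge[2e^6(k+1)]^{-k}$. ∎

### E. Proof of Theorem 2

Set $B_i=0$ in Eq. (S1) and add the cross-correlation term

$$
-\frac c2\,[Z_a,[Z_b,\rho]].
$$

Collect the six one-spin Pauli expectations in a vector $u$, and the nine two-spin expectations in a vector $V$. A subscript $j$ selects the components with $j$ transverse factors. The terms of the master equation act as follows:

- The control preserves $|u|$ and $|V|$ separately.
- Dephasing damps $u_1$ and $V_1$ at rate $\gamma$, and $V_2$ at rate $2\gamma$.
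- The coupling contributes $\dot V_1=\omega Ku_1$ and $\dot u_1=-\omega K^{\mathsf T}V_1$, with $K$ orthogonal.
- The correlation contributes $\dot V_2=2cWV_2$, with $W$ orthogonal.

We use weighted norms modeled on the return function of Ref. [12]. For $\eta_*\le\kappa\le1$, we have $|\omega|(1-\kappa^2)\le2\gamma\kappa$. At $c=0$, it follows that

$$
\begin{aligned}
\frac{d}{dt}\left(|V|^2+\kappa^2|u|^2\right)
&\le-4\gamma|V_2|^2-2\gamma|V_1|^2-2\gamma\kappa^2|u_1|^2+4\gamma\kappa|V_1||u_1|\\
&=-4\gamma|V_2|^2-2\gamma\left(|V_1|-\kappa|u_1|\right)^2 .
\end{aligned}
$$

A product state has $|V|^2\le1$ and $|u|^2\le2$. Taking $\kappa=\eta_*$ shows that both $|V_2(t)|^2$ and $4\gamma\int_0^T|V_2|^2dt$ are at most $1+2\eta_*^2$. Therefore

$$
\int_0^T|V_2|^2dt\le\frac{1+2\eta_*^2}{4\gamma}\min(1,4\gamma T). \tag{S11}
$$

Let a prime denote $\partial_c$ at $c=0$. The vectors $u'$ and $V'$ start at zero. They obey the same equations, with an added source $2WV_2$ for $V_2'$. Exchanging the two weights and completing the square in the same way gives

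$$
\frac{d}{dt}\left(|u'|^2+\kappa^2|V'|^2\right)
\le\kappa^2\left(-4\gamma|V_2'|^2+4|V_2'||V_2|\right)
\le\frac{\kappa^2}{\gamma}|V_2|^2 .
$$

Integrating and using Eq. (S11),

$$
|u'|^2+\kappa^2|V'|^2\le\kappa^2\,\frac{1+2\eta_*^2}{4\gamma^2}\min(1,4\gamma T). \tag{S12}
$$

Equation (S6) gives $\mathcal I\le\epsilon^2|u'|^2+\epsilon^4(|V'|+\sqrt2|u'|)^2$. By the triangle inequality,

$$
\sqrt{\mathcal I}\le\epsilon(1+\sqrt2\,\epsilon)\sqrt{|u'|^2+\epsilon^2|V'|^2}.
$$

Choosing $\kappa=\max(\eta_*,\epsilon)$ in Eq. (S12) proves Eq. (7).

For the lower bound, sense for $t=1/(2\gamma)$, so that $\partial_cr=1/(e\gamma)$ at $c=0$. Every statistic satisfies $\mathcal I\ge(\partial_cEg)^2/\mathrm{Var}\,g$. Equation (3), with efficiency approaching $\eta_*$, then gives the stated value. ∎

## IV. Absence of entanglement at weak coupling

We use the partial-transpose method of Ref. [16]. Related noise thresholds for classical interactions appear in Ref. [17].

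Let $\tilde\rho$ be the partial transpose of the pair state on NVb. Local Hamiltonians remain local Hamiltonians under this map. The coupling and dephasing terms together become

$$
\sum_{i,j\in\{a,b\}}\Gamma_{ij}\left(Z_i\tilde\rho Z_j-\tfrac12\{Z_jZ_i,\tilde\rho\}\right),\qquad
\Gamma=\frac12\begin{pmatrix}\gamma&-c-i\omega\\-c+i\omega&\gamma\end{pmatrix}.
$$

If $\omega^2+c^2\le\gamma^2$, then $\Gamma\ge0$ and this is a Lindblad generator. Starting from a product state, $\tilde\rho$ then stays positive under every control and every realization of a classical signal.

A two-qubit state with positive partial transpose is separable [18]. For $c=0$ the condition is $\xi\ge1$, as stated in the main text.
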